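\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{A Short Proof of the Convex Program\\ for Advertising Information Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller of information may release a free signal before naming her price. Zheng and Chen proved that, against a single buyer type, her best policy is given by a finite convex program, whose size is polynomial if the number of states or the number of actions is fixed. We revisit this theorem and obtain two results.
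\begin{enumerate}
\item We give a short, self-contained proof. At a fixed price, revenue is linear in the buyer's posterior. Every signal can therefore be split, with no change in price or revenue, into signals whose posteriors lie on the edges of a polytope. On an edge the problem is one-dimensional.
\item The same proof gives an optimal rule in which every posterior is supported on at most $|A|+1$ states, where $A$ is the buyer's action set. The earlier bound was $2|A|$, and the new bound is tight.
\end{enumerate}
\end{abstract}

\section{Introduction}

An advertisement for information is usually a piece of the product. Consider a weather service that announces for free whether a storm is possible and then charges for the detailed forecast. The announcement leaves less to sell, but it can also unsettle a customer who had been confident of good weather. If the customer's belief differs from the true distribution, the service may gain from it.

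\citet{ZC} introduced a model of this trade-off. Their main theorem concerns a seller who targets one buyer type. Her revenue is in general neither concave nor convex in the buyer's posterior, and she has a continuum of posteriors to choose from. Nevertheless, her problem reduces to an explicit finite convex program. In this work, we derive that program from one elementary fact about slicing a polytope.

\subsection{Our Results}

We first reprove the main theorem of \citet{ZC}. It is their Theorem~1.1, made formal in their Proposition~3.1 and Theorems~3.2 and~3.3.\footnote{Numbering refers to the September 2021 version. Their hardness theorems and their algorithm for several buyer types are separate results, which we do not treat.}

\begin{theorem}[Informal]
Against a single buyer type, the optimal revenue is the concave closure of the product of the likelihood ratio and the cost of uncertainty. A finite convex program yields an optimal advertising rule. The program has polynomial size if the number of states or the number of actions is constant.
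\end{theorem}

The original proof starts from an optimal rule and derives two necessary conditions for optimality (their Lemmas~3.2 and~3.3). It writes a posterior as a mixture of vertices and maps them to the plane by likelihood ratio and price. A case analysis shows that the images are collinear (Claim~3.1). An iterative procedure then extracts pairs of vertices while preserving both coordinates, and a last argument leaves one signal per pair (Lemma~3.4).

Our observation is that \emph{only the price has to be preserved}. This can be done for every posterior of every rule. The optimality conditions, the planar case analysis and the iterative procedure are then unnecessary, and the existence of an optimal rule is a conclusion of the proof. The argument also shows that only \emph{adjacent} vertices need to be paired, which improves the support bound $2|A|$ of their Theorem~3.4.

\begin{theorem}[Informal]
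Some optimal rule has no more signals than there are states, and each of its signals leaves at most $|A|+1$ states possible. For every $|A|\ge2$, the bound $|A|+1$ is tight.
\end{theorem}

\subsection{Related Work}

The closest work is \citet{ZC}, which contains the only earlier proof of the theorem that we know. The model, the convex program and the identity~\eqref{eq:g} behind its objective are theirs. So is the use of linear algebra to bound the numbers of vertices, signals and possible states. What is new here is the proof that the program is exact, together with the restriction to edges and the tight support bound. For other models in which free information precedes a sale, see \citet{Mil} and the references there.

The problem is an instance of Bayesian persuasion \citep{KG} with heterogeneous priors, and the concave closure formulation is due to \citet{AC}. Deciding whether to pool or separate two prospects by the sign of a product of differences goes back to \citet{RS}. Splitting a belief into extreme points while holding an outcome fixed is also a known device, used for example by \citet{BBM}. The version nearest to ours is that of \citet[Theorem~2]{KCW}. They cut the simplex by the hyperplane on which a receiver's one-dimensional action is constant, and obtain posteriors with two-point support. We use the same geometry, with the price in place of the action and a best-response polytope in place of the simplex.

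In optimization, a product of two linear functions is often handled as a one-parameter family of linear problems \citep{KK,GGR}. \citet{SD} show that the convex hull of any quadratic surface within a polytope is second-order cone representable, by following lines in the surface and recursing over faces. Their theorem would supply a finite convex formulation of our problem. Its construction is exponential in general, and its statement gives neither the program below nor the size bound for a constant number of actions. We do not use any of these results in our proofs.

\section{Model}

We use the single-type model of \citet{ZC}. A state $\omega$ is drawn from a distribution $\mu$ on a set $\Omega$ of size $n\ge2$. The buyer has a prior $\theta\in\Delta\Omega$ with full support. He chooses an action from a set $A$ of size $m$ and receives utility $u(\omega,a)\in[0,1]$. The seller knows $\mu$, $\theta$ and $u$, and commits to a rule before she sees the state.

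\begin{definition}
An \emph{advertising rule} specifies a finite signal set $S$, a distribution $\pi(\omega,\cdot)\in\Delta S$ for each state, and a price $p_s$ for each signal. The buyer sees $s\sim\pi(\omega,\cdot)$ for free and may then pay $p_s$ to learn $\omega$.
\end{definition}

We discard signals that are sent in no state.

\paragraph{Buyer strategy.}
After signal $s$, the buyer holds the posterior $\eta^s$ with $\eta^s_\omega\propto\theta_\omega\pi(\omega,s)$. At belief $\eta$, learning the state is worth the \emph{cost of uncertainty} \citep{FK},
\[
C(\eta)=\min_{a\in A}C_a(\eta),\qquad
C_a(\eta)=\sum_\omega\eta_\omega\Big(\max_{b\in A}u(\omega,b)-u(\omega,a)\Big).
\]
He buys exactly when $p_s\le C(\eta^s)$. The polytopes
\[
\cP_a=\{\eta\in\Delta\Omega:\ C_a(\eta)\le C_b(\eta)\text{ for all }b\ne a\}
\]
cover $\Delta\Omega$, and $C$ agrees with the linear function $C_a$ on $\cP_a$.

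\paragraph{Mechanism design problem.}
The revenue of a rule is
\[
\sum_{\omega,s}\mu_\omega\,\pi(\omega,s)\,p_s\,\mathbf 1\big(p_s\le C(\eta^s)\big).
\]
We write $\OPT$ for its supremum over all rules.

\section{Single Buyer Type}

We first express revenue in terms of posteriors. We then prove two short lemmas, derive the convex program from them, and bound its size.

\subsection{Concave Closure Formulation}

Define the \emph{likelihood ratio} $R(\eta)=\sum_\omega\mu_\omega\eta_\omega/\theta_\omega$, which is linear in $\eta$, and let $f(\eta)=R(\eta)C(\eta)$. A \emph{splitting} is a finite decomposition $\theta=\sum_s\phi_s\eta^s$ with $\phi_s>0$ and $\eta^s\in\Delta\Omega$. Its weights necessarily sum to one, and its \emph{value} is $\sum_s\phi_sf(\eta^s)$. The supremum of these values is the \emph{concave closure} $\overline f(\theta)$.

\begin{proposition}[\citealp{AC,ZC}]\label{prop:closure}
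Signaling schemes correspond bijectively to splittings through
\begin{equation}\label{eq:bayes}
\theta_\omega\,\pi(\omega,s)=\phi_s\,\eta^s_\omega .
\end{equation}
For each scheme the prices $p_s=C(\eta^s)$ are optimal, and they earn the value of the splitting. Hence $\OPT=\overline f(\theta)$.
\end{proposition}

\begin{proof}
Equation~\eqref{eq:bayes} is Bayes' rule, and it turns the conditions $\sum_s\pi(\omega,s)=1$ into $\sum_s\phi_s\eta^s=\theta$. Signal $s$ is sent with probability $\sum_\omega\mu_\omega\pi(\omega,s)=\phi_sR(\eta^s)$. The highest price accepted after it is $C(\eta^s)\ge0$.
\end{proof}

\subsection{Properties of the Revenue Function}

The first lemma moves any posterior to the edges at no cost. Throughout, an \emph{edge} of a polytope means a nonempty face of dimension at most one. Thus a vertex $i$ counts as the edge $[i,i]$.

\begin{lemma}[Splitting at a fixed price]\label{lem:slice}
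Every $\eta\in\cP_a$ is a finite convex combination $\sum_vq_vv$ of points on edges of $\cP_a$ such that $\sum_vq_vf(v)=f(\eta)$.
\end{lemma}

\begin{proof}
Let $p=C(\eta)$, and write $\eta$ as a convex combination of the vertices of the slice
\[
Q=\{x\in\cP_a:\ C_a(x)=p\}.
\]
On $Q$ we have $f=pR$, which is linear, so the equality holds. Let $v$ be a vertex of $Q$, and let $F$ be the face of $\cP_a$ that has $v$ in its relative interior. If $\dim F\ge2$, some direction $d\ne0$ parallel to $F$ satisfies $C_a(d)=0$. Then $v\pm\varepsilon d\in Q$ for small $\varepsilon>0$, which is impossible for a vertex. So $F$ is an edge.
\end{proof}

The second lemma evaluates revenue along a segment. For $i,j\in\cP_a$ and $\alpha,\beta\ge0$, define
\begin{align*}
\kappa_{ij}&=\big(R(i)-R(j)\big)\big(C(i)-C(j)\big),\\
g_{ij}(\alpha,\beta)&=\alpha f(i)+\beta f(j)-\kappa_{ij}\,\frac{\alpha\beta}{\alpha+\beta},
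\end{align*}
where the fraction is $0$ at $\alpha=\beta=0$. The fraction lies between $0$ and $\alpha$, so $g_{ij}$ is continuous.

\begin{lemma}[Revenue on a segment]\label{lem:segment}
Let $i,j\in\cP_a$. A term $\phi\eta=\alpha i+\beta j$ of a splitting, with $\alpha,\beta\ge0$, contributes $g_{ij}(\alpha,\beta)$ to the value. If $\kappa_{ij}\le0$, then $g_{ij}$ is concave and superadditive.
\end{lemma}

\begin{proof}
We have $\phi=\alpha+\beta$, and both $R$ and $C$ are linear on $\cP_a$. Therefore
\begin{equation}\label{eq:g}
\phi f(\eta)=\frac{\big(\alpha R(i)+\beta R(j)\big)\big(\alpha C(i)+\beta C(j)\big)}{\alpha+\beta}=g_{ij}(\alpha,\beta).
\end{equation}
Next, minimizing a quadratic in $t$ gives
\begin{equation}\label{eq:min}
\frac{\alpha\beta}{\alpha+\beta}=\min_{0\le t\le1}\big(t^2\alpha+(1-t)^2\beta\big).
\end{equation}
So for $\kappa_{ij}\le0$, the function $g_{ij}$ is a minimum of linear functions of $(\alpha,\beta)$. Any such minimum is concave and superadditive.
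\end{proof}

\subsection{Optimal Mechanism by Convex Program}

Define two sets of unordered pairs, in both of which $i=j$ is allowed:
\begin{align*}
\cG&=\big\{\{i,j\}:\ i,j\text{ are vertices of a common }\cP_a,\ \kappa_{ij}\le0\big\},\\
\cE&=\big\{\{i,j\}:\ [i,j]\text{ is an edge of some }\cP_a,\ \kappa_{ij}\le0\big\}\ \subseteq\ \cG.
\end{align*}
For each pair $e=\{i,j\}$, fix an order of its endpoints and introduce variables $\alpha_e,\beta_e$. The case $\cF=\cG$ of the next theorem is Theorem~3.2 of \citet{ZC}, where these variables are called $\gamma_{ij},\gamma_{ji}$.

\begin{theorem}\label{thm:main}
Let $\cF$ be $\cG$ or $\cE$. Then
\begin{equation}\label{eq:program}
\begin{aligned}
\max\quad&\sum_{e=\{i,j\}\in\cF}g_{ij}(\alpha_e,\beta_e)\\
\text{s.t.}\quad&\sum_{e=\{i,j\}\in\cF}(\alpha_e\,i+\beta_e\,j)=\theta,\qquad\alpha,\beta\ge0
\end{aligned}
\end{equation}
is a convex program whose maximum is attained and equals $\OPT$. For any maximizer, the nonzero terms $\alpha_ei+\beta_ej$ form a splitting, which Proposition~\ref{prop:closure} turns into an optimal advertising rule.
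\end{theorem}

\begin{proof}
By Lemma~\ref{lem:segment}, the objective is concave, and every feasible point gives a splitting of the same value. Conversely, take any splitting. We turn it into a feasible point without lowering its value.
\begin{enumerate}
\item Apply Lemma~\ref{lem:slice} to each posterior. The value is unchanged, and each term now has the form $\alpha i+\beta j$ for an edge $[i,j]$ of some $\cP_a$.
\item If such a term has $\kappa_{ij}>0$, replace it by the two terms $\alpha i$ and $\beta j$. Nothing is lost, because $g_{ij}(\alpha,\beta)\le\alpha f(i)+\beta f(j)$. Since $\kappa_{ii}=\kappa_{jj}=0$, every term is now assigned to a pair in $\cE\subseteq\cF$.
\item Add together the terms assigned to the same pair. Nothing is lost, by superadditivity.
\end{enumerate}
Hence the program is feasible, and its supremum is $\overline f(\theta)=\OPT$. Summing the coordinates of the constraint gives $\sum_e(\alpha_e+\beta_e)=1$. So the feasible set is compact, and the continuous objective attains its maximum.
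\end{proof}

\subsection{Edges and the Size of the Program}

One count of tight constraints bounds both the size of the program and the supports of the posteriors. Let
\[
N=\binom{n+m}{n-1}=\binom{n+m}{m+1}\le(n+m)^{\min\{n-1,\,m+1\}}.
\]

\begin{lemma}\label{lem:count}
Each $\cP_a$ has at most $N$ edges, vertices included. For rational data they can be listed in time $N$ times a polynomial in the input size. Every point on an edge has at most $m+1$ nonzero entries.
\end{lemma}

\begin{proof}
The polytope $\cP_a$ is defined by the equation $\sum_\omega\eta_\omega=1$, by $n$ inequalities $\eta_\omega\ge0$, and by $m-1$ other inequalities. The constraints that are tight on a face of dimension $k\in\{0,1\}$ have rank $n-k$. Its affine hull is therefore cut out by the equation and $n-1-k$ tight inequalities. There are $\binom{n+m-1}{n-1}+\binom{n+m-1}{n-2}=N$ choices in all. To list the edges, solve the linear system for each choice, and intersect the solution set with $\cP_a$ whenever it is a point or a line. Finally, at least $(n-2)-(m-1)$ of the chosen inequalities have the form $\eta_\omega\ge0$, so at least $n-m-1$ coordinates vanish on the face.
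\end{proof}

\begin{theorem}\label{thm:size}
The following statements hold.
\begin{enumerate}
\item We have $|\cE|\le mN$ and $|\cG|\le mN^2$. If $n$ or $m$ is constant, both versions of~\eqref{eq:program} have polynomial size and can be constructed in polynomial time.
\item Some optimal rule has $|S|\le n$ and $\|\eta^s\|_0\le m+1\le2m$ for all $s\in S$. It is obtained from any maximizer of~\eqref{eq:program} with $\cF=\cE$ by solving one linear program.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part is immediate from Lemma~\ref{lem:count}. For the second, take the posteriors $\eta^s$ of the maximizer. They lie on edges, so each has at most $m+1$ nonzero entries. Keep them fixed, and maximize $\sum_s\phi_sf(\eta^s)$ over $\phi\ge0$ subject to $\sum_s\phi_s\eta^s=\theta$. This linear program has value $\OPT$ and $n$ equality constraints. An optimal basic solution has at most $n$ positive weights.
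\end{proof}

This completes the proof of the main theorem. When $n$ or $m$ is constant, finding an optimal rule with at most $n$ signals takes one convex program and one linear program, both of polynomial size. This is the sense in which Theorem~3.3 of \citet{ZC} gives polynomial time. In the bit model it means additive error $\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$. Appendix~\ref{app:bits} gives the routine details and shows that $\OPT$ can be irrational.

The next example shows that the support bound is tight.

\begin{example}
Let $m\ge2$, $\Omega=\{0,1,\dots,m\}$, $A=\{1,\dots,m\}$ and $u(\omega,a)=\mathbf 1(\omega\ne a)$. Let $\theta$ be uniform and let $\mu_0=1$. Then
\[
f(\eta)=(m+1)\,\eta_0\min_{a\in A}\eta_a\ \le\ \frac{m+1}{m}\,\eta_0(1-\eta_0),
\]
with equality at $\theta$. The right side is strictly concave in $\eta_0$. By Jensen's inequality, revealing nothing is optimal, and every posterior of an optimal splitting has $\eta_0=1/(m+1)$ and makes the displayed inequality tight. This forces $\eta_1=\dots=\eta_m$. So every posterior of every optimal rule equals $\theta$, which has $m+1$ nonzero entries.
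\end{example}

\section{Conclusion and Future Work}

The convex program of Zheng and Chen follows from the linearity of revenue at a fixed price, together with a computation on one segment. We close with two questions.
\begin{itemize}
\item With several buyer types, one signal induces a different posterior for each type. Does splitting at a fixed price still lead to an exact finite convex program when the number of types is constant?
\item The program is small whenever the polytopes $\cP_a$ have few edges. Which natural decision problems with many states and many actions have this property?
\end{itemize}

\begin{thebibliography}{99}

\bibitem[Alonso and C\^amara(2016)]{AC}
R.~Alonso and O.~C\^amara.
Bayesian persuasion with heterogeneous priors.
\emph{Journal of Economic Theory}, 165:672--706, 2016.

\bibitem[Bergemann et~al.(2015)]{BBM}
D.~Bergemann, B.~Brooks, and S.~Morris.
The limits of price discrimination.
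\emph{American Economic Review}, 105(3):921--957, 2015.

\bibitem[Frankel and Kamenica(2019)]{FK}
A.~Frankel and E.~Kamenica.
Quantifying information and uncertainty.
\emph{American Economic Review}, 109(10):3650--3680, 2019.

\bibitem[Goyal et~al.(2011)]{GGR}
V.~Goyal, L.~Genc-Kaya, and R.~Ravi.
An FPTAS for minimizing the product of two non-negative linear cost functions.
\emph{Mathematical Programming}, 126:401--405, 2011.

\bibitem[Gr\"otschel et~al.(1988)]{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
E.~Kamenica and M.~Gentzkow.
Bayesian persuasion.
\emph{American Economic Review}, 101(6):2590--2615, 2011.

\bibitem[Kolotilin et~al.(2023)]{KCW}
A.~Kolotilin, R.~Corrao, and A.~Wolitzky.
Persuasion and matching: Optimal productive transport.
arXiv:2311.02889, 2023.

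\bibitem[Konno and Kuno(1992)]{KK}
H.~Konno and T.~Kuno.
Linear multiplicative programming.
\emph{Mathematical Programming}, 56:51--64, 1992.

\bibitem[Milchtaich(2026)]{Mil}
I.~Milchtaich.
Freemium model for information provision.
arXiv:2609.01468, 2026.

\bibitem[Rayo and Segal(2010)]{RS}
L.~Rayo and I.~Segal.
Optimal information disclosure.
\emph{Journal of Political Economy}, 118(5):949--987, 2010.

\bibitem[Santana and Dey(2018)]{SD}
A.~Santana and S.~S. Dey.
The convex hull of a quadratic constraint over a polytope.
arXiv:1812.10160, 2018.

\bibitem[Zheng and Chen(2021)]{ZC}
S.~Zheng and Y.~Chen.
Optimal advertising for information products.
In \emph{Proceedings of the 22nd ACM Conference on Economics and Computation}, 2021.
Revised version: arXiv:2002.10045, September 2021.

\end{thebibliography}

\appendix
\section{Solving the Program in the Bit Model}\label{app:bits}

Theorems~\ref{thm:main} and~\ref{thm:size} do not depend on this appendix.

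\begin{proposition}
Suppose the data are rational and $n$ or $m$ is constant. For $\varepsilon\in(0,1)$, a rule with revenue at least $\OPT-\varepsilon$, at most $n$ signals, and posteriors of support at most $m+1$ can be found in time polynomial in the input size and $\log(1/\varepsilon)$.
\end{proposition}

\begin{proof}
We use the ellipsoid method in the following form \citep[Theorem~6.4.9]{GLS}. Suppose a polytope is defined by rational inequalities, each of polynomial encoding length, and has a polynomial-time separation oracle. Then a rational linear function can be maximized over it exactly in polynomial time.

Let $K=\max_{\{i,j\}\in\cE}|\kappa_{ij}|$, and let $\delta=2^{-L}$ for the least integer $L\ge0$ with $K\delta^2\le\varepsilon$. In~\eqref{eq:program} with $\cF=\cE$, replace each fraction $\alpha_e\beta_e/(\alpha_e+\beta_e)$ by a variable $z_e$. Following~\eqref{eq:min}, require
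\[
0\le z_e\le t^2\alpha_e+(1-t)^2\beta_e\qquad\text{for all }t\in\{0,\delta,2\delta,\dots,1\}.
\]
This linear program has value at least $\OPT$. For $\alpha+\beta>0$ we have
\[
t^2\alpha+(1-t)^2\beta=\frac{\alpha\beta}{\alpha+\beta}+(\alpha+\beta)\Big(t-\frac{\beta}{\alpha+\beta}\Big)^2 .
\]
So, once the constraints of~\eqref{eq:program} have been checked, the tightest upper bound on $z_e$ is found by rounding $\beta_e/(\alpha_e+\beta_e)$ to the grid. (Any $t$ will do if $\alpha_e=\beta_e=0$.) This gives the separation oracle. The identity also shows that $z_e$ exceeds the fraction it replaces by at most $(\alpha_e+\beta_e)\delta^2$. Since $\sum_e(\alpha_e+\beta_e)=1$, an optimal solution gives a splitting of value at least $\OPT-K\delta^2$. Its posteriors lie on edges, and the linear program in the proof of Theorem~\ref{thm:size} reduces it to at most $n$ signals without loss.
\end{proof}

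An algorithm with rational output cannot take $\varepsilon=0$, even with three states and two actions.

\begin{example}
Let $\Omega=\{0,1,2\}$, let $\theta$ be uniform, and let $\mu=(0,\frac13,\frac23)$. The buyer earns $1$ for guessing correctly whether $\omega=0$, and $0$ otherwise. Then $C(\eta)=\min\{\eta_0,1-\eta_0\}$ and $R(\eta)=\eta_1+2\eta_2$, so
\[
f(\eta)\le R(\eta)\,\eta_0=R(\eta)-(\eta_1+2\eta_2)(\eta_1+\eta_2)\le R(\eta)-(\eta_1+\sqrt2\,\eta_2)^2 .
\]
The right side is concave. Hence $\OPT\le1-c^2$, where $c=(1+\sqrt2)/3$. The posteriors $(1-c,\,c,\,0)$ and $(1-c/\sqrt2,\,0,\,c/\sqrt2)$, with weights $1/(3c)$ and $\sqrt2/(3c)$, form a splitting. Both have $\eta_0<1/2$ and satisfy $f=R-c^2$. Therefore $\OPT=1-c^2=(6-2\sqrt2)/9$.
\end{example}

\end{document}
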